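# The asymptotic linear programming bound for self-dual codes and qubit codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic value of the linear programming bound, shadow inequalities included, for the minimum distance of binary self-dual codes and of quantum codes on qubits. In each case the value is given by an explicit obstacle problem in the plane. It follows that long binary self-dual codes satisfy $d<0.1647\,n$, which improves the Krasikov–Litsyn–Rains bound. Long qubit codes, possibly degenerate or nonadditive, satisfy $d<0.3054\,n$. We also improve Rains's bound for even unimodular lattices.

## 1. Introduction

### Known results

A central problem on self-dual codes is how large the minimum distance $d$ can be for a given length $n$.

Mallows and Sloane [MS] proved $d\le 4\lfloor n/24\rfloor+4$ for doubly-even binary self-dual codes. Rains [R1] used the Conway–Sloane shadow [CS] to obtain $d\le n/6+O(1)$ for all binary self-dual codes. Borello and Nebe [BN] refined this method for semi self-dual codes, and noted a case where weight enumerators seem to give nothing more.

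The best known asymptotic bound is
$$\limsup d/n\le \tfrac12(1-5^{-1/4})=0.165629\ldots$$
It is due to Krasikov and Litsyn [KL] for doubly-even codes and to Rains [R3] in general. Rains found that using any fixed number of the relations from invariant theory gives no better constant. For even unimodular lattices of minimal norm $\mu$ he proved $\limsup\mu/n\le 0.083321\ldots$

For qubit codes, shadows give $d\le n/3+O(1)$ [R2] and asymptotically $d/n\le 0.3169\ldots$ [R3]. For pure codes, the classical quaternary linear programming bounds give about $0.316$ and, in Aaltonen's form, about $0.308$; see [Aa, AL]. Zhang and Chen [ZC] recently obtained bounds of both types for general quantum codes, with spectral refinements.

For unrestricted packings, the exact strength of linear programming was found in 2026: by OpenAI [O] for sphere packings, and by Salmon [S1, S2] for binary and spherical codes. At rate $1/2$ the binary answer is $1/2-1/\pi=0.1816\ldots$, which does not improve the self-dual bound.

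### New results

Let $(q,c)$ be $(2,4)$ or $(4,2)$. Put $\kappa=q-1$, $\zeta=e^{2\pi i/c}$, and
$$\sigma(x,y)=q^{-1/2}(x+\kappa y,\;x-y),\qquad \tau(x,y)=(x,\zeta y).$$
For a form $F(x,y)$ write $F\gamma=F\circ\gamma$ and $F(z)=F(1,z)$. Write $F\succeq0$ if all coefficients of $F$ are nonnegative. Logarithms are natural.

The weight enumerator $W$ of a binary self-dual code has even degree $n$ and satisfies, with $q=2$ [CS],
$$W\sigma=W\tau^2=W,\quad W\succeq0,\quad W\tau\sigma\succeq0,\quad W(z)=1+O(z^d).\tag{SD}$$
The normalized Shor–Laflamme enumerators of an $((n,K,d))$ qubit code with $K\ge2$ have degree $n$ and satisfy, with $q=4$ [SL, R2],
$$A(0)=1,\quad B=K\cdot A\sigma,\quad B\succeq A\succeq0,\quad A\tau\sigma\succeq0,\quad B(z)-A(z)=O(z^d).\tag{QC}$$
Let $d_2(n)$ be the largest $d$ for which (SD) has a real solution. Let $d_4(n)$ be the largest $d$ for which (QC) has a real solution for some $K\ge 2$. These are the linear programming bounds.

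Let $u$ be the largest subharmonic function on $\mathbb C$ lying below
$$Q(z)=\log\min\Big\{1+\kappa|z|,\ \frac{|1+\kappa z|+\kappa|1-z|}{\sqrt q},\ \frac{|1+\kappa\zeta z|+\kappa|1-\zeta z|}{\sqrt q}\Big\}.$$
Put
$$L(r)=\log(1+\kappa r),\qquad p(r)=rL'(r)=\frac{\kappa r}{1+\kappa r},\qquad r_0=\frac1{1+\sqrt q}.$$
Define
$$r_*=\max\{r\in[0,r_0]:u(r)=L(r)\},\qquad \delta_q=p(r_*).$$

**Theorem A.** *For $q=2$ and $q=4$ we have $d_q(n)/n\to\delta_q$. Moreover*
$$0.1625\le\delta_2<0.1647,\qquad 0.27\le\delta_4<0.3054 .$$
*In particular, binary self-dual codes, singly or doubly even, satisfy $d\le(\delta_2+o(1))n$. All qubit codes, and all Hermitian or additive self-dual codes over $\mathbb F_4$, satisfy $d\le(\delta_4+o(1))n$.*

As usual, a quantum code with $K=1$ is required to be pure. The lower bound in Theorem A survives when divisibility and integrality are imposed.

**Theorem B.** *Let $\delta<\delta_q$. For all large $n$, divisible by $8$ if $q=2$ and even if $q=4$, there is a form $W$ of degree $n$ with nonnegative integer coefficients such that $W\sigma=W\tau=W$ and $W(z)=1+O(z^{d})$ with $d>\delta n$.*

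So Gleason's theorem, the shadow, nonnegativity and integrality of the coefficients cannot together give a constant below $\delta_q$. Theorem B does not assert that such codes exist, and we have no closed form for $\delta_q$.

In Section 7 we show that without its shadow inequality, (QC) is feasible up to relative distance $1-\log2=0.3068\ldots$ Our qubit bound is therefore stronger than any bound derivable from the remaining constraints.

**Theorem C.** *Even unimodular lattices of dimension $n\to\infty$ satisfy $\limsup\mu/n\le0.083309$.*

The use of saddle points to study relations among weights comes from Rains [R3]. His relations have poles of high order at the zeros of Gleason's invariant $g$. We spread these poles according to the Riesz measure of $u$. An obstacle problem also underlies Salmon's lower bounds for the unrestricted Delsarte program [S2].

## 2. The obstacle problem

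We recall the standard invariant theory [NRS]. The group $G=\langle\sigma,\tau\rangle$ is finite and preserves $|x|^2+\kappa|y|^2$. By Gleason's theorem its invariant ring is $\mathbb C[f,g]$, where

- for $q=2$: $f=x^8+14x^4y^4+y^8$, $g=x^4y^4(x^4-y^4)^4$, and $N=24$;
- for $q=4$: $f=x^2+3y^2$, $g=y^2(x^2-y^2)^2$, and $N=6$.

On the sphere with coordinate $z=y/x$, the group acts through a rotation group $\bar G$ of order $N$, with quotient map $g/f^3$. Here $\sigma z=(1-z)/(1+\kappa z)$, which fixes $r_0$.

The *vertices* are the points of $\bar G0$. They form the octahedron $\{0,\infty,\pm1,\pm i\}$ or the triangle $\{0,\pm1\}$. The *edges* are the images of $(0,1)$, and distinct edges are disjoint. The stabilizers of $0$ and of $(0,1)$ are $\langle\tau\rangle$ and $\langle\sigma\rangle$. The translates of $D=\{|z|<r_0\}$ are disjoint discs, one about each vertex.

Let $\ell(x,y)=|x|+\kappa|y|$. Its $G$-orbit is $\{\ell,\ell\sigma,\ell\sigma\tau\}$, so $Q=\min_\gamma\log\ell\gamma$. By the triangle inequality,
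$$\ell\sigma(1,z),\ \ell\sigma\tau(1,z)\ \ge\ \sqrt q=1+\kappa r_0.\tag{1}$$
Hence $Q(z)=L(|z|)$ on $\bar D$.

Call a subharmonic function $v\le Q$ a *competitor*. We identify it with $v(x,y)=v(y/x)+\log|x|$, which extends subharmonically to the chart at infinity. Invariance of such functions refers to this homogeneous version.

**Lemma 1.**

(a) *$u$ is continuous, $G$-invariant, and harmonic on $\Omega=\{u<Q\}$. Also $u(0)=0$.*

(b) *$u(re^{i\theta})$ is even in $\theta$ and nondecreasing on $[0,\pi/c]$.*

(c) *The contact set $\{u=Q\}$ is $\bar GZ$ for a compact set $Z\subset D$.*

(d) *$Z$ contains the disc $|z|\le r_*$.*

(e) *On $I=(r_*,\sigma r_*)\subset\Omega$ we have $u_{\theta\theta}>0$, $(L-u)'>0$, $u'>0$, and*
$$L(r)-u(r)=\log\sqrt q-u(\sigma r).\tag{2}$$

*Proof.* (a) The function $\frac12\log(|x|^2+\kappa|y|^2)$ is a competitor vanishing at $z=0$. Since $Q$ is continuous, the supremum of all competitors is a competitor. For any $\gamma$ preserving the Hermitian form, $u\gamma-\sup|Q\gamma-Q|$ is a competitor. Thus $|u\gamma-u|\le\sup|Q\gamma-Q|$, which gives continuity and invariance. Harmonicity follows by Poisson modification in small discs.

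(b) For fixed $r$, the quantity $|1+\kappa z|+\kappa|1-z|$ is a concave function $e(\cos\theta)$. So $\min(e(t),e(-t))$ is nonincreasing in $|t|$. When $q=2$, $e$ is itself even. In both cases $Q$, as a function of $w=z^c$, is symmetric under conjugation and nondecreasing in $|\arg w|$.

Take a nonreal line through $0$ in the $w$-plane, with reflection $w\mapsto w^*$. Let $\Pi$ be the side containing the negative axis. Replace $u$ on $\Pi$ by $\max(u(w),u(w^*))$. The result is at most $Q$. It is subharmonic, because it dominates $u$ and agrees with $u$ on the line. By maximality, $u(w)\ge u(w^*)$ on $\Pi$, which proves (b).

(c) Let $(\rho,C)=(1/5,15)$ for $q=2$ and $(1/7,21)$ for $q=4$. Then $(1+\kappa\rho)^{N/c}\le C\rho(1-\rho^c)$. Hence
$$u\le \tfrac1N\log|g|+\tfrac cN\log C$$
on $|z|=\rho$. By invariance and the maximum principle, this holds outside the translates of $\{|z|<\rho\}$.

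Suppose there is a contact point outside $\bar GD$. Applying an element of $G$, we may assume $u=\log\ell$ there, with $r=|z|\ge r_0$, and with $r\le1$ if $q=2$. Then $(1+\kappa r)^{N/c}\le Cr(1+r^c)$. This is false in both cases:
$$(1+r)^6-15r(1+r^4)\ge1-9r+15r^2+20r^3>0\qquad(0.4\le r\le1),$$
$$(1+3r)^3-21r(1+r^2)=(1-3r)(1-9r)+6r^3>0\qquad(r\ge1/3).$$
The leading coefficient in the second line also excludes $z=\infty$.

(d) By (b), $u=L$ on $|z|=r_*$. Replacing $u$ by $L(|z|)$ inside this circle gives a competitor.

(e) By (c), $I\subset\Omega$. Identity (2) is $\sigma$-invariance. Near $I$ the function $u_\theta$ is harmonic. It vanishes on $I$ and is nonnegative just above $I$. It is not identically zero, since $a\log r+b$ cannot satisfy (2). Hopf's lemma gives $u_{\theta\theta}>0$ on $I$.

Thus $L-u$ is strictly convex in $\log r$ on $I$. It is positive and tends to $0$ at $r_*$, so its derivative is positive. Now (2) gives $u'>0$. ∎

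## 3. Numerical bounds for $\delta_q$

**Upper bounds.** Let $\rho=0.19715$ for $q=2$ and $\rho=0.1465$ for $q=4$, and put $s=\rho^c$. Expand
$$X=f^3/g=w^{-1}+\sum_{k\ge0}X_kw^k,\qquad w=z^c.$$
All $X_k$ are positive, and
$$\sum_{k\ge1}k^2X_ks^k<1.3.\tag{3}$$
For $q=4$ we have $X_k=64k-16$ for $k\ge1$, and the sum is $1.25\ldots$ For $q=2$ we have $X_0=46$ and $X_1=769$, and evaluation at $w=1/10$ gives $\sum_{k\ge2}X_k10^{-k}<81$. So the sum is at most $769s+324(10s)^2<1.24$.

Put
$$\lambda=\frac{cs^2}{1+1.3s},\qquad H=\frac1N\big(\log|g|+\lambda\operatorname{Re}X\big).$$
Then $H$ is invariant and harmonic away from the vertices. Since $g=w(1-w)^c$ and $0\le1-\cos k\phi\le k^2(1-\cos\phi)$, at $w=se^{i\phi}$ we have
$$N\big(H(z)-H(\rho)\big)\ge(1-\cos\phi)\,(cs-\lambda/s-1.3\lambda)=0 .$$
By the maximum principle, $u\le H-H(\rho)+L(\rho)$ outside the translates of $\{|z|<\rho\}$. Also, by (3),
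$$\rho H'(\rho)\le\frac cN\Big(1-\frac{cs}{1-s}-cs\,\frac{1-1.3s}{1+1.3s}\Big).\tag{4}$$

| $q$ | right side of (4) | $p(\rho)=\rho L'(\rho)$ |
|---|---|---|
| 2 | $0.16465\ldots$ | $0.16468\ldots$ |
| 4 | $0.3051\ldots$ | $0.3053\ldots$ |

So $u<L$ immediately to the right of $\rho$. Lemma 1(d) gives $r_*\le\rho$, and hence $\delta_q\le p(\rho)$.

**Lower bounds.** Let $C_2=14.9$ and $C_4=19.6$. Then
$$C_q\,r(1+r^c)\le(1+\kappa r)^{N/c}\qquad(r\ge0).\tag{5}$$
For $q=2$ it suffices by symmetry to take $r\le1$. There the difference of the two sides has second derivative at least $30$. At $r=0.2$ it exceeds $0.001$ and its derivative has modulus below $0.1$. For $q=4$ the corresponding numbers are $54$ and, at $r=0.18$, $0.009$ and $0.2$. Taylor's formula gives (5).

Therefore $H_1=\frac1N\log|g|+\frac cN\log C_q$ is a competitor. Let $\delta=0.1625$ or $0.27$ respectively, and define $\rho$ by $p(\rho)=\delta$. Let $L_1(r)=L(r)$ for $r\le\rho$, and $L_1(r)=L(\rho)+\delta\log(r/\rho)$ for $r\ge\rho$. Then $L_1(|z|)$ is subharmonic and $L_1\le L$. On $|z|=0.27$ we have
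$$L_1<0.2311<H_1\quad(q=2),\qquad L_1<0.53<H_1\quad(q=4).$$
So the function equal to $\max(L_1,H_1)$ inside this circle and to $H_1$ outside is a competitor. Hence $u(\rho)=L(\rho)$ and $\delta_q\ge\delta$.

## 4. A balance law for positive forms

Fix $\delta>\delta_q$. Choose $r_*<r_1<r_2<r_0$ with $p(r_1)<\delta$ and $Z\subset\{|z|<r_2\}$. Put
$$J=[r_1,\sigma r_1],\qquad\eta=(L-u)(r_1)>0 .$$
By Lemma 1(e),
$$u\le L-\eta\quad\text{and}\quad u\le\log\sqrt q-\eta\quad\text{on }J.\tag{6}$$

In this section $n\to\infty$ through multiples of $N$. For a form $F$ of degree $n$ and $\gamma\in\bar G$, the form $F\gamma$ is well defined. Write $F\gamma(z)=\sum_j a_j(\gamma)z^j$. The modulus $|a_j(\gamma)|$ depends only on the vertex $\gamma0$. Call $F$ *positive* if $F\neq0$ and every vertex is $\gamma 0$ for some $\gamma$ with $F\gamma\succeq0$.

**Proposition 2.** *For large $n$ there are weights $\lambda_j>0$ and points $s_j\in J$, for $0\le j\le n$, with $s_0=\sigma r_1$ and with the following property. For any sequence of positive forms $F$, put $M=\max_\gamma\sum_j|a_j(\gamma)|\lambda_j$. Then for every $\gamma\in\bar G$:*

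(i) $\displaystyle\sum_{j\ge\delta n}|a_j(\gamma)|\lambda_j=o(M)$;

(ii) $\displaystyle\sum_ja_j(\gamma)\lambda_j\varphi(s_j)=\sum_ja_j(\gamma\sigma)\lambda_j\varphi(\sigma s_j)+o(M)$ *for $\varphi(z)=1$ and for $\varphi(z)=z$.*

*Proof.* All estimates below are uniform in $j$.

**Step 1: a denominator.** The function $Nu-\log|f^3|$ descends to a subharmonic function of $t=g/f^3\in\mathbb C$. It is harmonic off the compact set $t(Z)$ and equals $\log|t|+O(1)$ at infinity. Up to a constant, it is therefore the logarithmic potential of a probability measure on $t(Z)$.

Approximate this measure weakly by uniform measures on multisets $\{t_1,\dots,t_{n/N}\}\subset t(Z)$ that are stable under conjugation. A suitable real multiple $T$ of $\prod_i(g-t_if^3)$ is a real invariant form of degree $n$. Its zeros lie in $\bar GZ$, it is positive on $I$, and
$$n^{-1}\log|T|\to u\quad\text{locally uniformly on }\Omega,$$
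together with all derivatives.

Put $\psi(t)=jt/n-n^{-1}\log T(e^t)$. By Lemma 1(e), $\psi''$ lies between two positive constants on a real neighbourhood of $\log J$. Hence there are constants $\theta_0,a>0$ such that, on that neighbourhood,
$$\operatorname{Re}\psi(t+i\theta)\le\psi(t)-a\theta^2\qquad(|\theta|\le\theta_0).\tag{7}$$
We take $\theta_0$ so small that the points $e^{t+i\theta}$ stay in a compact subset of $\Omega$.

Let $s_j$ minimize $r^j/T(r)$ on $J$, and let $m_j$ be the minimum. By Lemma 1(e), for large $n$ we have $s_0=\sigma r_1$, and $s_j=r_1$ whenever $j\ge p(r_1)n$. Put
$$\mu_j=\max_{r_1\le r\le r_2}r^je^{-nL(r)}\ \text{ if }j\ge p(r_1)n,\qquad\mu_j=0\ \text{ otherwise}.$$

Let $\omega$ be a rational differential whose only poles are at vertices, apart from simple poles in one orbit $\bar Gr$ with $r\in[r_1,r_2]$. For each vertex $v$ choose $\gamma_v$ with $\gamma_v0=v$, taking $\gamma_0=1$ and $\gamma_1=\sigma$. All poles of $F\omega/T$ lie in the disjoint discs $\gamma_vD$. The residue theorem gives
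$$\sum_v\sum_ja_j(\gamma_v)\,\frac1{2\pi i}\oint_{\partial D}\frac{z^j}{T(z)}\,\gamma_v^*\omega=0.\tag{8}$$
The only points of $\bar Gr$ in the open unit disc are the $\zeta^kr$ and the $\zeta^k\sigma r$.

**Step 2: contours.** Fix a small $\varepsilon>0$. Cover $\bar GZ$ by finitely many open discs, so small that $u\ge Q-\varepsilon/2$ on them and that they avoid the translates of the compact set in Step 1. Let $U_0\subset\{|z|<r_2\}$ be the union of the discs covering $Z$. Let $U_1$ be the union of the others, which we take inside the other translates of $D$.

For $\rho=s_j+O(n^{-1/2})$, let $\Gamma_\rho$ be the boundary of
$$(\{|z|<\rho\}\cup U_0)\setminus\overline{U_1}.$$
It has bounded length and stays in a fixed compact subset of $\Omega$. It encloses the same vertices and the same zeros of $T$ as $\partial D$. Call its subsets $\{\rho\zeta^ke^{i\theta}:|\theta|\le\theta_0\}$ the *short arcs*.

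On the short arcs, $|z^j/T|\le e^{o(n)}m_j$ by (7). On the rest of $\Gamma_\rho$ we claim that
$$|z^j/T(z)|\le e^{-bn}m_j+e^{\varepsilon n}\mu_j\tag{9}$$
for a constant $b>0$. There are three parts to consider.

- On $|z|=\rho$, Lemma 1(b),(e) show that $u(z)-u(\rho)$ is bounded below by a positive constant.
- On $\partial U_1$ we have $|z|\le\rho$, and $u\ge\log\sqrt q-\varepsilon/2$ by (1). The claim follows from (6).
- On $\partial U_0$ we have $\rho\le|z|\le r_2$ and $u\ge L(|z|)-\varepsilon/2$. If $j\ge p(r_1)n$, this gives the second term of (9). Otherwise $r^je^{-nL(r)}$ decreases for $r\ge r_1$, and (6) gives the first term.

**Step 3: the weights.** Let
$$\omega_1=\frac{dz}{z-r_1}+\frac{dz}{\sigma r_1-z},\qquad\text{so that }\sigma^*\omega_1=-\omega_1 .$$
If $s_j$ is an endpoint of $J$, let $\log\rho_j$ lie outside $\log J$, at distance $n^{-1/2}$ from $\log s_j$. Otherwise let $\log\rho_j$ be the point nearest $\log s_j$ among the points of $\log J$ at distance at least $n^{-1/2}$ from both ends.

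For a fixed function $R$ holomorphic near $J$ and along the arc below, define
$$\lambda_j(R)=\frac1{2\pi i}\int_{\rho_je^{-i\theta_0}}^{\rho_je^{i\theta_0}}\frac{z^jR\,\omega_1}{T}\;+\;\begin{cases}R(s_j)m_j&\text{if }s_j\text{ is an endpoint of }J,\\0&\text{otherwise.}\end{cases}$$
The last term is the residue picked up in moving the contour from radius $r_0$ to radius $\rho_j$. Put $\lambda_j=\lambda_j(1)$, which is real. We claim that
$$\lambda_j=e^{o(n)}m_j>0,\qquad\lambda_j(R)=(R(s_j)+o(1))\lambda_j.\tag{10}$$

It suffices to prove this along a subsequence of any given sequence $j=j(n)$. Assume that $s_j$ lies in the left half of $J$; the right half is treated in the same way. Put $t_1=\log r_1$. We may assume $\sqrt n\,\psi'(t_1)\to\beta\in[-\infty,\infty]$ and $\psi''(t_1)\to\alpha>0$.

- If $\beta=-\infty$, then $\rho_j=s_j$ is a saddle point and $\sqrt n\,(s_j-r_1)\to\infty$. Write $\omega_1=k(z)\,dz/z$. On the arc, $|k|=O(k(s_j))$. Laplace's method and (7) give
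$$\lambda_j(R)=(R(s_j)+o(1))\,\frac{k(s_j)\,m_j}{\sqrt{2\pi n\psi''(\log s_j)}},\qquad k(s_j)>0.$$
- If $\beta$ is finite, then $s_j\to r_1$ and $e^{n\psi(t_1)}\asymp m_j$. Substitute $\log z=t_1+v/\sqrt n$. By (7) and dominated convergence,
$$e^{-n\psi(t_1)}\lambda_j(R)\to\frac{R(r_1)}{2\pi i}\int_{\operatorname{Re}v=1}e^{\beta v+\alpha v^2/2}\,\frac{dv}v=R(r_1)\,\Phi(\beta/\sqrt\alpha),$$
where $\Phi>0$ is the standard normal distribution function.
- If $\beta=+\infty$, then $s_j=r_1$. By (7), the arc integral is $O(e^{n\psi(t_1-n^{-1/2})})=o(m_j)$, so the residue dominates.

This proves (10).

**Step 4: proof of (i).** Put $M'=\max_\gamma\sum_j|a_j(\gamma)|\mu_j$. We first show that
$$M'\le e^{-n(\eta-o(1))}M.\tag{11}$$
Replacing $F$ by some $F\gamma$, we may assume that $F\succeq0$ and that the maximum defining $M'$ occurs at $\gamma=1$.

For $r\in[r_1,r_2]$, apply (8) with $\omega=dz/(z-r)-dz/z$. Move each contour to $\Gamma_\rho$ with $\rho=s_j\pm1/n$. The only poles that can be crossed are $r$ at the vertex $0$ and $\sigma r$ at the vertex $1$. At the vertex $0$ take the minus sign exactly when $s_j\le r$. At the vertex $1$ take the plus sign exactly when $s_j\ge\sigma r$. Then all the differentials are $O(n)|dz|$ on the contours.

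The residues $a_j(1)r^j/T(r)$ picked up at the vertex $0$ are nonnegative, and they include all those with $j\ge p(r_1)n$. Since $\varepsilon$ is arbitrary, Step 2 gives, uniformly in $r$,
$$\sum_{j\ge p(r_1)n}\frac{a_j(1)r^j}{T(r)}\le e^{o(n)}(M+M')+\sum_{j:\,s_j\ge\sigma r}\frac{|a_j(\sigma)|(\sigma r)^j}{T(\sigma r)}.$$
Multiply by $T(r)e^{-nL(r)}=q^{-n/2}T(\sigma r)$, which is at most $e^{-n(\eta-o(1))}$ by (6). In the last sum, (6) and (10) give
$$q^{-n/2}(\sigma r)^j\le q^{-n/2}s_j^{\,j}=q^{-n/2}T(s_j)\,m_j\le e^{-n(\eta-o(1))}\lambda_j .$$
So each term $a_j(1)r^je^{-nL(r)}$ with $j\ge p(r_1)n$ is at most $e^{-n(\eta-o(1))}(M+M')$. Maximize over $r$ and sum over $j$. This gives $M'\le e^{-n(\eta-o(1))}(M+M')$, and (11) follows.

Since $\delta>p(r_1)$, some $r\in(r_1,r_2)$ satisfies
$$b':=\delta\log(r/r_1)-L(r)+L(r_1)>0.$$
For $j\ge\delta n$ we therefore have
$$\lambda_j=e^{n(\eta+o(1))}r_1^je^{-nL(r_1)}\le e^{n(\eta-b'+o(1))}\mu_j .$$
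Together with (11), this proves (i).

**Step 5: proof of (ii).** We may take $\gamma=1$. The translates of $J$ are disjoint arcs with connected complement. Fix $\varepsilon'>0$. By Runge's theorem there is a rational function $R$, with its only pole at $0$, such that $|R-\varphi|<\varepsilon'$ on $J$ and $|R|<\varepsilon'$ on the other translates.

Apply (8) with $\omega=R\omega_1$, and write $\gamma^*\omega=R_\gamma\omega_1$. Move the contours to $\Gamma_{\rho_j}$. By (9) and (11), with $\varepsilon<\eta$, everything except the short arcs and the residues contributes $o(M)$. The $c$ short arcs at the vertex $v$ correspond to the $c$ elements $\gamma_v\tau^k$. So (10) gives
$$\sum_{\gamma\in\bar G}\sum_ja_j(\gamma)\lambda_jR_\gamma(s_j)=o(M).$$
Here $R_1=R$ and $R_\sigma=-R\circ\sigma$. Every other $R_\gamma$ is $O(\varepsilon')$ on $J$, with an implied constant independent of $R$. Thus (ii) holds with error $O(\varepsilon'M)+o(M)$, and $\varepsilon'$ is arbitrary. ∎

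## 5. The upper bounds in Theorem A

Three elementary operations let us adjust the length.

1. If $W$ solves (SD) for $(n,d)$ with $d>2$, then $(W_{xx}+W_{yy})/(n(n-1))$ solves it for $(n-2,d-2)$. Indeed, the Laplacian commutes with $\sigma$ and $\tau^2$, and it acts on the shadow $W\tau\sigma$ as $2\partial_x\partial_y$.

2. If $A$ solves (QC) for $(n,d)$, then $(x+y)A$ solves it for $(n+1,d)$. Indeed, $(x+y)\sigma=x+y$ and $(x+y)\tau\sigma=2y$.

3. Let $q=4$, and suppose $W\sigma=W\succeq0$, $W\tau\sigma\succeq0$ and $W(z)=1+O(z^d)$. Then $A=W_x/n$ solves (QC) for $(n-1,d-1)$, with $K=2$ and $B=(W_x+W_y)/n$. This follows from the identity $2(P_x)\sigma=(\partial_x+\partial_y)(P\sigma)$, applied to $P=W$ and $P=W\tau$.

Operation 3 reduces self-dual codes over $\mathbb F_4$, and quantum codes with $K=1$, to (QC).

Suppose that $\limsup d_q(n)/n>\delta>\delta_q$. By operations 1 and 2, there are solutions with $d\ge\delta n$ for infinitely many $n$ divisible by $N$. Write $m(P)=\sum_j|P_j|\lambda_j$ for $P(z)=\sum_j P_jz^j$.

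**Binary codes.** The form $W$ is positive: its expansion is $W$ at $0,\infty,\pm1$ and $W\tau\sigma$ at $\pm i$. By (i), $m(W)=\lambda_0+o(M)$. By (i) and (ii), with $\gamma=1$ and $\varphi(z)=z$,
$$\lambda_0(\sigma r_1-r_1)=o(M).$$
So $m(W)=o(M)$. By (ii) with $\gamma=\tau$ and $\varphi=1$, we also have $m(W\tau\sigma)\le m(W)+o(M)$. Hence $M=o(M)$, which is impossible because $M>0$.

**Qubit codes.** The form $A$ is positive: its expansions at $0,1,-1$ are $A$, $B/K$ and $A\tau\sigma$. The coefficients of $A$ and $B$ agree below $\delta n$, so (i) gives
$$m(A\sigma)\le m(A)/K+o(M).$$
On the other hand, (ii) gives $m(A)=m(A\sigma)+o(M)$. Since $K\ge2$, both $m(A)$ and $m(A\sigma)$ are $o(M)$. As before, $m(A\tau\sigma)\le m(A)+o(M)$. Again $M=o(M)$, a contradiction.

Thus $\limsup d_q(n)/n\le\delta_q$. The matching lower bound follows from Theorem B and operations 1–3.

## 6. Proof of Theorem B

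We use the following case of Hörmander's theorem [H, Theorem 4.4.2]. If $\phi$ is subharmonic on $\mathbb C$ and $\int|k|^2e^{-\phi}<\infty$, then $\partial v/\partial\bar z=k$ has a solution with
$$\int|v|^2e^{-\phi}(1+|z|^2)^{-2}\le\int|k|^2e^{-\phi}.$$

By Section 3 we may increase $\delta$ so that $\delta\ge0.16$ if $q=2$, and $\delta\ge0.26$ if $q=4$. Below, *small* means $O(e^{-an})$ for some $a>0$, uniformly in the indices. Put
$$\beta_j=\binom nj\kappa^j,\qquad \mathcal S=\{j:\ c\mid j,\ 0\le j\le\delta n\}.$$
Let $e_j=z^j$ if $q=4$, and $e_j=z^j+z^{n-j}$ if $q=2$.

Regard functions of $z$ as homogeneous functions of degree $n$, and put
$$\|v\|_u^2=\int|v|^2e^{-2nu}(1+\kappa|z|^2)^{-2}.$$
This norm is $G$-invariant. Define $\|v\|_L\le\|v\|_u$ in the same way, with $L(|z|)$ in place of $u$. Monomials are orthogonal for $\|\cdot\|_L$.

The number $\beta_kr^ke^{-nL(r)}$ is the binomial probability of $k$ successes with parameter $p(r)$. It is at least a constant times $1/n$ when $|p(r)-k/n|\le n^{-2}$. Hence
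$$\|\beta_kz^k\|_L\ge n^{-O(1)}\qquad(0\le k\le n).\tag{12}$$

**Invariants that are almost monomials.** Choose $\rho<r_*$ with $p(\rho)>\delta$. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to $1$ for $|z|\le\rho$ and to $0$ for $|z|\ge r_*$. For $j\in\mathcal S$ put $h_j=\beta_j\chi z^j$.

By Chernoff's bound, $\beta_jr^je^{-nL(r)}$ is small for $r\ge\rho$. By Lemma 1(d), $u=L$ on the support of $\chi$. Hörmander's theorem with $\phi=2nu$ therefore gives $v_j$ with $\bar\partial v_j=\bar\partial h_j$ and $\|v_j\|_u$ small. The entire function $h_j-v_j$ has finite norm, so it is a polynomial of degree at most $n$. Set
$$P_j=\frac1c\sum_{\gamma\in\bar G}(h_j-v_j)\gamma .$$
This is an invariant form, since the scalars in $G$ act trivially in degree $n$.

We claim that $\|P_j-\beta_je_j\|_L$ is small. The terms $v_j\gamma$ are small by invariance of $\|\cdot\|_u$. The terms $h_j\gamma$ supported about $0$, and about $\infty$ if $q=2$, contribute $\beta_je_j$ up to a small error. On the support of any other $h_j\gamma$, (1) gives
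$$|h_j\gamma|\le(\ell\gamma)^n\le\Big(\frac{1+\kappa r_*}{\sqrt q}\Big)^n\ell^n,$$
so these terms are small too. By orthogonality and (12),
$$P_j=\beta_je_j+\sum_k\epsilon_{jk}\beta_kz^k\quad\text{with all }\epsilon_{jk}\text{ small}.\tag{13}$$
Taking real parts of the coefficients preserves invariance, so we may assume that $P_j$ is real.

**Removing the low weights.** Summing $x^n$ over the group gives the invariant
$$E=\frac1c\sum_{\gamma\in\bar G}x^n\gamma=e_0+c\,q^{-n/2}\sum_{c\mid k}\beta_kz^k .$$
By (13) there are real numbers $b_j$, with $b_j-1$ small, such that $\sum_{j\in\mathcal S}b_jP_j$ has coefficient exactly $\beta_k$ at every $k\in\mathcal S$. Put
$$W=E-c\,q^{-n/2}\sum_{j\in\mathcal S}b_jP_j.$$
Then $W$ has constant term $1$ and no other terms of degree at most $\delta n$. If $q=2$, the coefficients of degree at least $n-\delta n$ mirror these. Every remaining coefficient is $0$ if $c\nmid k$, and is $(1+o(1))\,c\,q^{-n/2}\beta_k>0$ if $c\mid k$.

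**Integrality.** Expand $W$ in the basis of monomials $g^if^l$ of degree $n$. This basis is integral and unitriangular in $z^c$, so the coordinates with $ci\le\delta n$ are integers. Round the other coordinates to integers. This does not affect the terms of degree at most $\delta n$, or their mirror images when $q=2$.

For $ci>\delta n$, (5) and $|f|\le\ell^{\deg f}$ give $|g^if^l|\le C_q^{-\delta n}\ell^n$. By Cauchy's estimate, the coefficient of $z^k$ in $g^if^l$ has modulus at most $(n+1)C_q^{-\delta n}\beta_k$. Since $14.9^{0.16}>\sqrt2$ and $19.6^{0.26}>2$, rounding changes each coefficient by $o(q^{-n/2}\beta_k)$. So nonnegativity is preserved.

This proves Theorem B and completes the proof of Theorem A. ∎

## 7. The shadow is needed for the qubit bound

The following argument adapts Salmon's half-disc method [S1] to $q=4$.

**Proposition 3.** *Let $\delta<1-\log2$. For large $n$ there is a form $W=W\sigma\succeq0$ of degree $n$ with $W(z)=1+O(z^{\lceil\delta n\rceil})$. Consequently, by operation 3, the constraints (QC) other than $A\tau\sigma\succeq0$ are feasible up to relative distance $1-\log 2$.*

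*Proof.* Suppose not. The involution $\sigma$ is orthogonal for the inner product $\sum_j F_jW_j/\beta_j$. Farkas's lemma therefore gives a real form $F=-F\sigma$ with $F_0>0$ and $F_j\ge0$ for $j\ge\delta n$. Normalize $\sum|F_j|=1$. Since $\sum F_j=-2^nF_0<0$, we have
$$\sum_{j<\delta n}|F_j|\ge\tfrac12.\tag{14}$$

Write $2/(1+z)=1+a+iy$, so that the unit disc is $a\ge0$. There $|F|\le1$. Anti-invariance gives $|F(z)|\le(|1-z|/2)^n$ for $a\ge1$. On the strip $0\le a\le1$ it follows that $n^{-1}\log|F|\le v$, where
$$v=-\int_0^\infty\frac{e^{-k}-e^{-2k}}k\,\frac{\sinh ka}{\sinh k}\cos ky\,dk .$$
Indeed, $v$ is the bounded harmonic function with boundary values $0$ at $a=0$ and $\frac12\log\frac{1+y^2}{4+y^2}$ at $a=1$.

Put $\phi(k)=1/(e^k+1)$. As $a\to0$, the ratio $v/\log|z|$ tends, locally uniformly in $y$, to
$$1-(1+y^2)\int_0^\infty\phi\cos ky\,dk=\frac34-\int_0^\infty(\phi-\phi'')\cos ky\,dk .$$
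Since $\phi''=\phi(1-\phi)(1-2\phi)\le\phi$, this is smallest at $y=0$, where it equals $1-\log2$. As $|y|\to\infty$, Poisson's formula for the strip gives $v\sim-3a/(2y^2)$, while $\log|z|\sim-2a/y^2$, both uniformly in $a$. For $a\ge1$ we have the bound $|F(z)|\le((1+|z|)/2)^n$.

Fix $\delta<\delta'<1-\log2$. These estimates show that, for a fixed $\rho<1$ close enough to $1$, we have $|F|\le\rho^{\delta'n}$ on $|z|=\rho$. Then $|F_j|\le\rho^{\delta'n-j}$, which contradicts (14) for large $n$. ∎

## 8. Proof of Theorem C

Let $k=n/2$, a multiple of $4$, and write modular forms as series in the nome $w$. Put $\alpha=0.083309$ and $s=e^{-1/\alpha}$, so that $6.12\cdot10^{-6}<s<6.13\cdot10^{-6}$.

Let $X=w^{-1}+744+196884w+\cdots$ be the modular invariant. It satisfies (3), by the standard estimate $0<X_m\le e^{4\pi\sqrt m}$ applied for $m\ge2$. Put
$$H=\tfrac1{12}\big(\log|\Delta|+\lambda\operatorname{Re}X\big),\qquad\Delta=w\prod_{m\ge1}(1-w^m)^{24},\qquad\lambda=\frac{24s^2}{1+1.3s}.$$
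Exactly as in Section 3, the minimum of $H$ on $|w|=s$ is attained at $w=s$, and
$$sH'(s)\le(1-47.9s)/12<\alpha .$$

Let $\Theta$ be the theta series of the lattice and $E_k$ the normalized Eisenstein series. Both $V=\Theta-1$ and $Y=E_k-1$ have nonnegative coefficients. The Fourier expansion of $E_k$ and Stirling's formula give
$$k^{-1}\log Y(r)\to\Lambda(r):=\log\frac{2\pi}{\log(1/r)},\qquad\text{with }s\Lambda'(s)=\alpha .$$
The function $\log|V-Y|-kH$ is subharmonic on the modular curve away from the cusp. For $r>s$ close to $s$, the maximum principle gives
$$|V(r)-Y(r)|\,e^{-kH(r)}\le(V(s)+Y(s))\,e^{-kH(s)}.\tag{15}$$

Suppose that $\mu/n\ge\alpha'>\alpha$ along a sequence of lattices. Then $V(r)r^{-\alpha'k}$ is nondecreasing. On some interval $[s,s']$ we have $rH'<r\Lambda'<\alpha'$. So for each fixed $r\in(s,s']$, the right side of (15) is $o\big((V(r)+Y(r))e^{-kH(r)}\big)$. Hence $V(r)/Y(r)\to1$ for every such $r$. But between any two such points $V/Y$ grows by a factor exponential in $k$, because $r\Lambda'<\alpha'$. This is a contradiction. ∎
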